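# Mobiles for maps of prescribed girth from one shortest-path computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi and Fusy proved that plane maps of girth $d$ and outer degree $d$ are in bijection with $d$-branching mobiles, with control of all face degrees, and extended this to annular maps. We give a short self-contained proof. The girth condition says that a digraph on the corners of the map has no negative cycle, and the mobile is dual to its tree of leftmost shortest paths. One argument covers all $d\ge1$, bipartite or not, plane or annular. It uses neither the master bijection nor the theory of $\alpha$-orientations.

## 1. Introduction

### The theorem

Maps are connected and planar, and may have loops and multiple edges. A plane map has a distinguished outer face.

Fix integers $d,p\ge1$. We treat two cases together.

- In the *plane case*, $p=d$ and nothing is marked.
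- In the *annular case*, one inner face of each map and one black vertex of each tree is marked as *special*.

For a face, region or black vertex $x$, put $c(x)=p$ if $x$ is or contains the special one, and $c(x)=d$ otherwise.

A *disc* of a plane map is a bounded face $D$ of a connected subgraph. Its perimeter $|\partial D|$ is its degree as a face of that subgraph. Let $\mathcal M$ be the set of plane maps of outer degree $p$, with at least one inner face, such that
$$|\partial D|\ge c(D)\quad\text{for every disc }D.\tag{G}$$
In the plane case these are the maps of girth $d$ and outer degree $d$. In the annular case they are the maps of outer degree $p$, separating girth $p$ and non-separating girth at least $d$. Section 5.3 discusses this identification.

The outer contour of a map in $\mathcal M$ is a simple cycle. Indeed, it contains a simple cycle enclosing the special face (any inner face in the plane case), and this cycle has length at least $p$.

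A *mobile* is a plane tree with black and white vertices, not necessarily properly coloured. Black vertices may carry dangling half-edges called *buds*, which count in the degree. Every other half-edge has an integer weight, positive at a white vertex and non-positive at a black one. The weight of an edge or vertex is the sum of the weights of its half-edges. Let $\mathcal T$ be the set of mobiles in which

- every edge has weight $d-2$;
- every white vertex has weight $d$;
- every black vertex $b$ satisfies $\deg(b)+\operatorname{weight}(b)=c(b)$.

Half-edge weights are at most $d$, hence at least $-2$. So these are the $d$-branching mobiles of [4]. In the annular case their type is $(p,q)$, where $q$ is the degree of the special vertex.

**Theorem 1** (Bernardi–Fusy [4, §§4–5]). *There is a bijection from $\mathcal M$ to $\mathcal T$ under which inner faces correspond to black vertices of the same degree, and the special face corresponds to the special vertex.*

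### Previous proofs

The proof in [4] has two parts. The first is the master bijection of [3], which builds on [2]. The second is the existence and uniqueness of a canonical orientation, proved as follows.

1. Orient $2b$-angulations by a Hall-type criterion.
2. Fill the faces of a bipartite map with gadgets, and transfer the orientation to an auxiliary map.
3. Take the minimal orientation [10], transfer it back, and prove that it remains accessible.
4. Subdivide edges to treat non-bipartite maps.
5. Treat $b=1$ and $d=1$ separately.

The later extensions to hypermaps [5] and to maps with boundaries [6] keep this two-part structure. The proof in [5] uses minimal hyperflows and reductions to auxiliary hypermaps. Albenque and Poulalhon [1] give another passage from oriented maps to trees, with the orientations as input.

Bouttier and Guitter [8] recover the generating functions by substitution and by slices, and extend them to irreducible maps. Bouttier, Guitter and Manet [9] encode bipartite slices by trees on the derived map. The slice approach decomposes several families of slices recursively, checks that each gluing preserves the cycle constraints, and lifts annular maps to the universal cover.

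### What is new

The theorem and the bijection are those of [4]. The contribution is the proof. An application of Euler's formula (Lemma 2) turns (G) into the absence of negative cycles in a digraph of corners. Distances in this digraph then give the weights by formula (4). They also show directly that the weights are unique and define a tree. This replaces steps 1–5. The inverse is justified by one lemma on parentheses (Lemma 4), so the master bijection is not needed.

Three ideas are borrowed. Computing planar flows from dual distances is due to Hassin [11] and Miller and Naor [13]; see also [12]. The relation between trees and leftmost geodesics is familiar from [7, 8, 9, 14]. The closure operation is that of [3], in the tradition of [14].

Besides Euler's formula, we use three textbook facts about connected plane graphs.

- **(D1)** The faces on either side of a simple cycle induce a connected subgraph of the dual.
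- **(D2)** A set of edges is a spanning tree if and only if the duals of the other edges form a spanning tree of the dual.
- **(D3)** Let the edges be directed and carry numbers, counted negatively when traversed backwards. The clockwise sum around a simple cycle is the total of the clockwise sums around the enclosed faces. Hence two assignments have the same face sums if and only if their difference on each arc $x\to y$ is $\rho(x)-\rho(y)$ for some function $\rho$.

## 2. The corner graph

In Sections 2 and 3, $M$ is any plane map whose outer contour is a simple cycle of length $p$, with a special face in the annular case. Its *cells* are its vertices, edges and faces. The outer face and its vertices and edges are *outer*, and the other cells are *inner*. A half-edge is inner if its edge is.

For a half-edge $h$, let $v(h)$ be its vertex, $e(h)$ its edge and $h'$ the other half of that edge. Let $f(h)$ be the face on the right of $h$, looking from $v(h)$. We also write $h$ for the corner at $v(h)$ immediately to the right of $h$.

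The *derived map* $\Delta$ is the superposition of $M$ and its dual. It has a node for each cell and two directed *links* for each half-edge:
$$a_h:\ e(h)\to v(h),\qquad b_h:\ f(h)\to e(h).$$
The faces of $\Delta$ are the corners of $M$. We direct the dual of $\Delta$ so that two arcs leave each corner $h$:

- the *turn* $t_h$ crosses $a_h$ and goes to the next corner counterclockwise around $v(h)$;
- the *step* $s_h$ crosses $b_h$ and goes along $e(h)$ to the next corner of $f(h)$.

```
                    v(h')
                      ^
                      |         *
                      |         ^ s_h
       f(h') ------> e(h) <-----|----- f(h)
                      |         |  b_h
            * <-------|-------- h
               t_h    | a_h
                      v
                     v(h)
```

Every link points from the right to the left of the arc that crosses it.

Deleting the $p$ corners of the outer face from this digraph gives the *corner graph* $K$. Its bounded faces correspond to the inner cells of $M$, and the outer cells merge into its unbounded face. That face is bounded by a clockwise directed cycle $C_0$. This cycle runs just inside the outer contour, through all the remaining corners at outer vertices.

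Fix a corner $o$ on $C_0$. Every corner of $K$ has a directed path to $o$: follow a path of $M$ to an outer vertex, turning at inner vertices as needed, and then follow $C_0$.

A *length function* is an integer-valued function $\lambda$ on the arcs of $K$ such that, for all inner vertices $v$, edges $\{h,h'\}$ and faces $f$,
$$
\begin{aligned}
\sum_{v(h)=v}\lambda(t_h)&=d,\\
\lambda(t_h)-\lambda(s_h)+\lambda(t_{h'})-\lambda(s_{h'})&=d-2,\\
\sum_{f(h)=f}\lambda(s_h)&=\deg f-c(f).
\end{aligned}\tag{1}
$$
Equivalently, the clockwise sum around each inner cell $z$ is $\mu(z)$, where
$$\mu(v)=-d,\qquad \mu(e)=d-2,\qquad \mu(f)=\deg f-c(f).$$

Length functions exist because negative values are allowed. Read on the links, (1) says that the net flow out of $z$ is $\mu(z)$. So it suffices to send $\mu(z)$ units from each inner cell $z$ to the outer cells along any undirected path of $\Delta$.

The *contour* of a disc $D$ is the clockwise simple directed cycle of $K$ that runs just inside its boundary. It steps along each side of $D$ and turns across the half-edges entering $D$.

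**Lemma 2.** *Let $\lambda$ be a length function and $C$ a simple directed cycle of $K$. If $C$ is counterclockwise, then $\lambda(C)>0$. If $C$ is clockwise, then it is the contour of a disc $D$, and $\lambda(C)=|\partial D|-c(D)$.*

*Proof.* Let $\ell$ be the number of steps of $C$. Let $L$ and $R$ be the sets of cells on its left and on its right. Both are connected in $\Delta$, by (D1).

All links between them point from $R$ to $L$, so $L$ contains the boundary of each of its cells. As face boundaries are connected, the vertices and edges in $L$ form a connected subgraph $H$ of $M$. The faces of $H$ are the faces in $L$ and one more face $D$, the union of the cells in $R$. The cycle $C$ runs along the boundary of $D$ with one step per side, so $D$ has degree $\ell$.

Euler's formula for $H$ and for $M$ shows that each of $L$ and $R$ satisfies
$$\#\text{vertices}-\#\text{edges}+\#\text{faces}=1.$$
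Let $X\in\{L,R\}$ be the side enclosed by $C$. The last identity gives
$$\sum_{z\in X}\mu(z)=\Big(\sum_{f\in X}\deg f-2\,\#\{\text{edges in }X\}\Big)-c(X).$$
The bracket counts the links $b_h$ that start in $X$, minus those that end in $X$. It therefore equals $\ell$ if $X=R$, and $-\ell$ if $X=L$.

Now apply (D3). If $C$ is clockwise, then $X=R$, the face $D$ is a disc, and $\lambda(C)=\ell-c(D)$. If $C$ is counterclockwise, then $X=L$ and $\lambda(C)=\ell+c(X)>0$. ∎

Thus **(G) holds if and only if $K$ has no directed cycle of negative length**. Also, $\lambda(C_0)=p-p=0$.

## 3. Each map contains exactly one mobile

Let $w$ be an integer-valued function on the inner half-edges. For inner $h$, put
$$\lambda_w(t_h)=\max(w(h),0),\qquad \lambda_w(s_h)=\max(-w(h),0),$$
and give length $0$ to the steps along outer edges. Call $w$ a *weighting* if $\lambda_w$ satisfies (1). In that case $\lambda_w$ vanishes on $C_0$, since it is non-negative and $\lambda_w(C_0)=0$. So $w(h)\le0$ whenever $v(h)$ is outer.

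A weighting defines a subgraph $T(w)$ of $\Delta$ whose nodes are the inner cells:

> For each inner half-edge $h$, keep the link $a_h$ if $w(h)>0$ and the link $b_h$ if $w(h)\le0$. Give the kept link the weight $w(h)$.

Colour the vertices of $M$ white and its faces black. Each inner edge is a node of degree two, which we regard as the midpoint of an edge of $T(w)$. At each inner face, shorten the unused links $b_h$ to buds, so that the black vertex has the degree of the face.

Equations (1) are now exactly the three conditions defining $\mathcal T$. Hence $T(w)\in\mathcal T$ whenever $T(w)$ is a tree.

Exactly one arc leaving each corner $h$ crosses no kept link. Call it the *exit* of $h$. It is $t_h$ if $h$ is an inner half-edge with $w(h)\le0$, and $s_h$ otherwise. Exits have length zero, and all arcs of $C_0$ are exits. We claim that
$$T(w)\text{ is a tree}\iff\text{from every corner, following the exits leads to }o.\tag{2}$$
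The right side says that the exits of the corners other than $o$ form a spanning tree of $K$. The duals of the remaining arcs form $T(w)$ together with one pendant edge to the unbounded face. So (2) is an instance of (D2).

**Proposition 3.** *The map $M$ has a weighting if and only if it satisfies (G). In that case there is exactly one weighting $w$ for which $T(w)$ is a tree.*

*Proof.* If $w$ is a weighting, then $\lambda_w\ge0$, and (G) follows from Lemma 2.

*Existence.* Assume (G) and take any length function $\lambda$. There is no negative cycle, so each corner $x$ has a shortest directed path to $o$. Let $\pi(x)$ be its length, and put
$$\lambda^*(x\to y)=\lambda(x\to y)+\pi(y)-\pi(x).\tag{3}$$
This is a length function by (D3), and it is non-negative by the triangle inequality. It vanishes on every shortest path to $o$. It also vanishes on $C_0$, whose total length is zero. So every corner has an outgoing arc of length zero. It follows that $\lambda^*=\lambda_w$ for the weighting
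$$w(h)=\lambda^*(t_h)-\lambda^*(s_h).\tag{4}$$

Suppose that $T(w)$ is not a tree. By (2), the exits contain a simple directed cycle $C$ disjoint from $C_0$. It has length zero, so it is clockwise by Lemma 2.

Take a shortest path from a corner of $C$ to $o$, and let $h$ be its last corner on $C$. Its next arc lies outside $C$. Both arcs leaving $h$ thus have $\lambda^*$-length zero, so $w(h)=0$ and the exit of $h$ is $t_h$. The arc outside $C$ is therefore $s_h$. But $s_h$ borders the face $e(h)$ of $K$, which is on the right of $t_h$ and hence inside $C$. This is a contradiction.

*Uniqueness.* Suppose that $T(w_1)$ and $T(w_2)$ are trees. By (D3), the difference $\lambda_{w_1}(P)-\lambda_{w_2}(P)$ has the same value $\rho(x)$ for all directed paths $P$ from $x$ to $o$. Following the exits of $w_1$ gives $\rho(x)\le0$. Following those of $w_2$ gives $\rho(x)\ge0$. So $\rho=0$, whence $\lambda_{w_1}=\lambda_{w_2}$ and $w_1=w_2$. ∎

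For $M\in\mathcal M$, let $\Phi(M)\in\mathcal T$ be this unique tree $T(w)$.

## 4. Each mobile comes from exactly one map

Let $T\in\mathcal T$. Put a node at the midpoint of each edge, and walk around $T$ keeping it on the left. Each corner at a white vertex, or *white corner*, is followed by a corner at a midpoint. Attach there a dangling half-edge, called a *stem*. There is one stem for each white half-edge.

Suppose that $T$ has $m$ edges, $\beta$ buds and $k$ stems. Its weights total $(d-2)m$ and its black degrees total $\beta+2m-k$. Adding the defining conditions at its $m+1$ vertices gives
$$(d-2)m+(\beta+2m-k)=dm+p.$$
Hence $\beta=k+p$.

A *completion* of $T$ is a map on the sphere obtained as follows, without crossings. Join each stem to its own bud by a *chord*, directed from bud to stem. Join the $p$ remaining buds to a new vertex $\infty$.

Each chord closes a cycle with $T$, and its *inside* is the side not containing $\infty$. A completion has $p$ faces at $\infty$, and one further face immediately inside each chord. By the placement of the stems,
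$$\text{the white corner preceding a stem lies in the face on the left of its chord.}\tag{5}$$

**Lemma 4.** *Exactly one completion of $T$ has the following property:*

**(P)** *the faces at $\infty$ contain no white corner, and every other face contains exactly one.*

*Proof.* We first show that (P) holds if and only if every chord has its inside on its left. The latter condition implies (P), by (5).

Conversely, assume (P) and argue by induction from the innermost chords. The face immediately inside a chord $\gamma$ contains a white corner. By (5), it is on the left of some chord on its boundary. That chord is not nested inside $\gamma$, since such chords have their own inside on their left. So it is $\gamma$.

Now read the walk around $T$ as a cyclic word, with buds as opening parentheses and stems as closing ones. Every chord has its inside on its left exactly when the stretch from each matched bud forward to its stem contains only nested matched pairs. This is the usual matching of parentheses. It exists and is unique, since buds outnumber stems. ∎

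*Proof of Theorem 1.* The degree correspondence holds by construction, so we must show that $\Phi$ is bijective.

*Injectivity.* Let $T=\Phi(M)=T(w)$. Let $S$ consist of the dual map $M^*$, formed by all the links $b_h$, together with the links $a_h$ for which $w(h)>0$. Then $S$ is a completion of $T$. Its chords are the links $b_h$ with $w(h)>0$, and $\infty$ is the node of the outer face.

The faces of $M^*$ at $\infty$ surround the outer vertices, which have no positive half-edge. Every other face of $M^*$ surrounds an inner vertex. That vertex has at least one positive half-edge, and these cut the face into sectors with one white corner each. So $S$ satisfies (P), and it is determined by $T$. Deleting its white vertices recovers $M^*$ with its vertex $\infty$, and hence $M$.

*Surjectivity.* Given $T\in\mathcal T$, take the completion satisfying (P). The corners of a white vertex lie in distinct faces, which contain no other white corner. Deleting this vertex and its half-edges therefore merges those faces into one open disc.

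After all white vertices are deleted, we thus have a connected map $N$. It has one face around each former white vertex, and $p$ distinct faces at $\infty$. The midpoints have degree two in $N$, since each white half-edge has been replaced by a chord. We regard them as midpoints of edges.

Let $M$ be the dual of $N$, with the outer face dual to $\infty$. Its outer contour is a simple cycle of length $p$, and its inner vertices are the white vertices of $T$. For each inner half-edge $h$ of $M$, the link $b_h$ is either a black half-edge of $T$ or a chord. In the second case, by (5), $a_h$ is the white half-edge of $T$ that the chord replaced. Let $w(h)$ be the weight of this black or white half-edge.

The conditions defining $\mathcal T$ say that $w$ is a weighting, and $T(w)=T$. By Proposition 3, $M\in\mathcal M$ and $\Phi(M)=T$. ∎

## 5. Complements

The proof of Theorem 1 is complete. This section recovers the companion results of [4] and compares definitions.

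### 5.1. The canonical orientations

Given a weighting, call an inner half-edge $h$ *ingoing* if $w(h)>0$. Its edge may then be traversed towards $v(h)$. Direct the outer cycle clockwise. Weightings become exactly the $d/(d-2)$-orientations of [4] with clockwise outer cycle.

An orientation is called *suitable* in [4] if it has no counterclockwise circuit and every vertex can be reached from every outer vertex. These conditions force the outer cycle to be clockwise.

**Proposition 5.** *A weighting $w$ is suitable if and only if $T(w)$ is a tree.*

*Proof.* Along an inner edge, $s_h$ is an exit exactly when $h$ is ingoing. So exits follow inner edges backwards.

Suppose that $T(w)$ is a tree. Follow the exits from a corner at any inner vertex until they reach $C_0$. Reversing this walk shows that the vertex can be reached from the outer cycle.

Suppose also that $\gamma$ is a counterclockwise circuit. It has no outer vertex, because outer vertices can be entered only along the outer cycle. The arcs of $K$ crossing $\gamma$ outwards are the turns $t_h$ with $h$ pointing clockwise along $\gamma$. These half-edges are ingoing, so these turns are not exits. The corners inside $\gamma$ then violate (2).

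Conversely, suppose that $T(w)$ is not a tree. The exits then contain a cycle of length zero disjoint from $C_0$. By Lemma 2 it is the contour of a disc $D$. It steps clockwise along all the edges of the simple cycle in $\partial D$ that encloses $D$. That cycle is therefore a counterclockwise circuit. ∎

Propositions 3 and 5 give the orientation theorems of [4]: a $d/(d-2)$-orientation exists exactly under the girth condition, and then exactly one is suitable. The rule defining $T(w)$ is the local rule of [4, §3], stated one half-edge at a time. So $\Phi$ is the Bernardi–Fusy bijection.

### 5.2. Bipartite maps and counting

Suppose that $d=2b$ and all face degrees are even. Then every $\mu(z)$ is even, so $\lambda$ can be chosen even. By (3) and (4), $w$ is even. Halving the weights gives the suitable $b/(b-1)$-orientations and the bijections with $b$-dibranching mobiles, in both the plane and annular cases.

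The enumeration in [4, §6] uses one further property of the bijection: $p$ buds correspond to the outer edges, and the other buds are paired canonically with the white half-edges. This is the matching of Lemma 4, so those computations apply unchanged.

### 5.3. Discs and cycles

The interior of a simple cycle is a disc. So (G) implies that simple cycles have length at least $p$ if they enclose the special face, and at least $d$ otherwise.

Conversely, assume these bounds for simple cycles, and let $D$ be a disc. Its boundary is an edge-disjoint union of a simple cycle $\gamma$ enclosing $D$, some bridges, and simple cycles enclosing the other faces inside $\gamma$. We get $|\partial D|\ge|\gamma|\ge c(D)$ unless the special face lies inside $\gamma$ but not in $D$. In that case two of the cycles enclose it, and $|\partial D|\ge2p$. So simple cycles suffice to test (G) whenever $d\le2p$, and in particular in the plane case.

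When $d>2p$, the non-separating girth must take non-simple contours of discs into account. This is how it is used in [4, §8.2], where it bounds the face degrees of connected submaps. The theorem would be false with simple cycles alone. For example, take $d=3$, $p=q=1$ and one further face, of degree $4$. There are three such maps, and none has a simple non-separating cycle, but there is only one mobile. It corresponds to the one map satisfying (G), which consists of two loops joined by an edge.
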